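\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ZT}{\mathbb T}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZI}{\mathbb I}
\newcommand{\ZE}{\mathbb E}
\newcommand{\zM}{\mathcal M}
\newcommand{\zN}{\mathcal N}
\newcommand{\zE}{\mathcal E}
\newcommand{\zF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fatou's theorem for singular kernels]{On approach regions in Fatou's theorem for integrals with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all approach regions along which the integrals
\[
\int f(x+\theta+t)\,d\mu_k(t)
\]
converge almost everywhere, for a class of singular approximations of identity $\{\mu_k\}$ without Fourier decay. The class contains the self-similar contractions of the middle-third Cantor measure, of biased Bernoulli measures and of Riesz products. A region is admissible if and only if it eventually satisfies the Nagel--Stein condition and the digits of its shifts $\theta$ form a class of finite Vapnik--Chervonenkis dimension. It follows that Bourgain's entropy condition is sufficient as well as necessary for these integrals. As an application we determine the points of the Cantor set about which its triadic contractions differentiate $L^p$, $p>1$.
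\end{abstract}
\maketitle

\section{Introduction}

Fatou \cite{Fat} proved that Poisson integrals converge nontangentially almost everywhere, and Littlewood \cite{Lit} showed that the angle cannot be replaced by a tangential curve. The admissible regions were described in \cite{NS}.

\begin{OldTheorem}[Nagel and Stein, 1984]\label{TA}
Let $\Omega$ be an open subset of the upper half-plane and let $P_y$ be the Poisson kernel. The operator $\sup_{(\theta,y)\in\Omega}|P_y*f(x+\theta)|$ is of weak type $(1,1)$ if and only if
\[
|\{t:\ |t-\theta|<h-y \text{ for some }(\theta,y)\in\Omega\}|\le Ch,\quad h>0.
\]
\end{OldTheorem}

The same condition governs moving ergodic averages \cite{BJR}, and it extends to spaces of homogeneous type \cite{Sue}. Karagulyan and Safaryan \cite{KS} studied how the region depends on the kernel. For positive bounded kernels $\varphi_r$ with suitable monotone majorants they proved that the region $|\theta|\le\lambda(r)$ is admissible for $L^1$ exactly when $\limsup\lambda(r)\|\varphi_r\|_\infty<\infty$. For unbounded kernels this condition allows no positive $\lambda$, and one has to look for thinner regions.

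For singular kernels even the radial approach $\theta=0$ is delicate. Answering a question of Aversa and Preiss, {\L}aba and Pramanik \cite{LP} constructed random Cantor measures whose dilates differentiate $L^p$; see also \cite{SS}, \cite{La}. Those measures have decaying Fourier transforms, and the classical Cantor measures do not. The following theorem is proved in \cite{BIK}, where the underlying maximal inequality for two digits is attributed to Bourgain.

\begin{OldTheorem}[Brokering Pinilla, Iosevich and Krause, 2026]\label{TB}
Let $\mu$ be the natural measure on the numbers in $[0,1]$ whose digits in base $b$ lie in a proper set of at least two digits, containing $0$. Then $\int f(x-b^{-k}t)\,d\mu(t)\to f(x)$ almost everywhere for any $f\in L^2_{\rm loc}(\ZR)$.
\end{OldTheorem}

For arbitrary kernels on $\ZT=\ZR/\ZZ$ there is a necessary condition (\cite[Proposition 2]{Bo1}; see also \cite{Wor}).

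\begin{OldTheorem}[Bourgain, 1988]\label{TC}
Let $S_n$ be convolutions with probability measures on $\ZT$, and suppose that $S_nf$ converges almost everywhere for all $f\in L^\infty(\ZT)$. Then for any $\delta>0$ there is an $N$ such that, whenever $\|f\|_2\le1$, no $N$ of the functions $S_nf$ have all mutual $L^2$-distances at least $\delta$.
\end{OldTheorem}

We obtain a counterpart of Theorem \ref{TA} for singular kernels, and with it a converse of Theorem \ref{TC} for these kernels. Write $e(t)=e^{2\pi it}$, let $\|t\|$ be the distance from $t$ to $\ZZ$, and let $\ZZ_+=\{0,1,\ldots\}$. Fix an integer $b\ge2$ and put
\[
\beta_u(s)=\sin^2\frac{\pi s}{b^{u+1}},\qquad \psi(s)=\sum_{u\ge0}\beta_u(s),\qquad s\in\ZZ .
\]
Note that $\beta_u\le b^2\beta_{u+1}$. We say that probability measures $\mu_k$ on $[0,b^{-k}]$, $k\in\ZZ_+$, form a \emph{$b$-adic approximation of identity} ($b$-adic AI) if there are numbers $c(s)$ such that
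\begin{enumerate}
\item[1)] $\int e(st)\,d\mu_k(t)=c(s)$ whenever $b^k$ divides $s$,
\item[2)] $|c(s)|\le Ce^{-\gamma\psi(s)}$ for some $C,\gamma>0$,
\item[3)] $\inf_u|c(b^u)|>0$.
\end{enumerate}

The main examples are \emph{Bernoulli kernels}. Here $\mu_k$ is the law of $\sum_{j>k}\eta_jb^{-j}$, where the $\eta_j\in\{0,\ldots,b-1\}$ are independent and identically distributed, and take two consecutive values $a,a+1$ with positive probabilities $p_a,p_{a+1}$. Then 1) and 2) hold, since
\begin{equation}\label{1-1}
c(s)=\prod_{j\ge1}\ZE e(s\eta_jb^{-j}),\qquad |\ZE e(s\eta_jb^{-j})|^2\le1-4p_ap_{a+1}\beta_{j-1}(s).
\end{equation}
Property 3) means $c(1)\ne0$. This is true for a biased coin in base $2$. It is also true for $b=3$ and equally likely digits $0,1$, which give the middle-third Cantor measure scaled by $1/2$. Other examples are the images under $t\mapsto b^{-k}t$ of the Riesz product $\prod_{j\ge0}(1+\rho\cos2\pi b^jt)$, where $b\ge3$ and $0<\rho\le1$. In that case $c(s)=0$ unless $s$ is a sum of $n$ terms $\pm b^j$ with distinct $j$, and then $c(s)=(\rho/2)^n$ and $\psi(s)\le2n$.

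For Borel functions $f$ on $\ZT$ we consider the integrals
\[
\Phi_k(x,f)=\int f(x+t)\,d\mu_k(t).
\]
An \emph{approach region} is a set $\Omega\subset\ZT\times\ZZ_+$ of pairs $\omega=(\theta,k)$ in which $k$ is unbounded and $\theta\to0$ as $k\to\infty$. Its \emph{tails} are the sets $\Omega^m=\{\omega\in\Omega:\,k\ge m\}$. We shall prove that the relation
\begin{equation}\label{lim}
\lim_{k\to\infty,\ (\theta,k)\in\Omega}\Phi_k(x+\theta,f)=f(x)\quad\text{almost everywhere}
\end{equation}
holds for all $f\in L^2(\ZT)$ if and only if it holds for all indicator functions, and that this happens if and only if some tail of $\Omega$ satisfies the following two conditions.
\begin{enumerate}
\item[(I)] There is an $A$ such that for any $j\in\ZZ_+$ the set $\{\theta:\,(\theta,k)\in\Omega,\ k\ge j\}$ can be covered by $A$ arcs of length $b^{-j}$.
\item[(II)] One can assign to each $\omega=(\theta,k)\in\Omega$ integers $d_u(\omega)\in[-b,b]$, $u\ge k$, with
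\[
\theta\equiv\sum_{u\ge k}d_u(\omega)b^{-u-1}\pmod{b^{-k}},
\]
so that for some $\nu\ge1$ and every finite nonempty $J\subset\ZZ_+$
\[
\#\{(d_u(\omega))_{u\in J}:\ \omega\in\Omega,\ k\le\min J\}\le(2\#J)^\nu .
\]
\end{enumerate}
Condition (I) is that of Nagel and Stein, and it concerns the first $k$ digits of $\theta$. Condition (II) says that the remaining digits form a class of finite Vapnik--Chervonenkis dimension. For Bernoulli kernels the same two conditions give \eqref{lim} in every $L^p$, $p>1$. Examples, and the relation to the problem of Aversa and Preiss, are left to the last section.

\section{Approach regions: the case $L^2$}

Denote $\zM_\Omega f(x)=\sup_{(\theta,k)\in\Omega}\Phi_k(x+\theta,|f|)$. For $E\subset\ZT$ we write $|E|$ for outer Lebesgue measure and $\ZI_E$ for the indicator function.

\begin{theorem}\label{T1}
Let $\{\mu_k\}$ have properties {\rm 1)} and {\rm 2)}, and let $\Omega$ satisfy {\rm (I)} and {\rm (II)}. Then for any $f\in L^2(\ZT)$ we have
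\begin{equation}\label{weak}
|\{\zM_\Omega f>\lambda\}|\le C\lambda^{-2}\|f\|_2^2,\quad\lambda>0,
\end{equation}
and \eqref{lim} holds.
\end{theorem}

Neither condition can be weakened.

\begin{theorem}\label{T2}
Let $\{\mu_k\}$ be a $b$-adic AI. If no tail of $\Omega$ satisfies both {\rm (I)} and {\rm (II)}, then there is a Borel set $E$ such that $\Phi_k(x+\theta,\ZI_E)$ has no limit along $\Omega$ for all $x$ in a set of positive measure.
\end{theorem}

By 2), frequencies with $\psi(s)$ close to $r$ are damped by $e^{-\gamma r}$. Our task is to show that on these frequencies the supremum over $\Omega$ costs only $e^{o(r)}$. A direct use of hypercontractivity loses at least an exponential factor, which may exceed the damping. We avoid this by first replacing functions of about $r$ digits by sums of functions of about $\sqrt r\log r$ digits.

We need a signed expansion of an integer $s$. Let $\alpha_u\in(-1/2,1/2]$ be congruent to $s/b^u$ modulo $1$, and put $a_u(s)=b\alpha_{u+1}-\alpha_u$. These are integers, $|a_u|\le(b+1)/2$, and
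\[
s=\sum_{u\in J(s)}a_u(s)b^u,\qquad J(s)=\{u\ge0:\,a_u(s)\ne0\}.
\]
If $u\in J(s)$, then $|\alpha_{u+1}|\ge1/(2b)$. Hence
\begin{equation}\label{2-1}
\beta_u(s)\ge b^{-2}\ \text{ for }u\in J(s),\qquad \#J(s)\le b^2\psi(s).
\end{equation}
The number $v(s)=\min J(s)$ is the largest $v$ for which $b^v$ divides $s$; we set $v(0)=\infty$.

Let $W$ be a finite set of sequences $w=(w_u)_{u\ge0}$ of arbitrary symbols. We say that $W$ is \emph{of type} $(B,\nu)$, where $B\ge2$ and $\nu\ge1$, if its elements have at most $(B\#J)^\nu$ different restrictions $w|_J$ to any finite nonempty set $J$.

Below, $r\ge2$ is an integer and $q=2+1/r$. The constants $C$ may depend on $b$, $A$, $\nu$ and the constants in 2), but not on $r$ or $B$. The $\eps_u$ are independent uniform random signs, and $\eps_I=\prod_{u\in I}\eps_u$. We use Bonami's inequality \cite{Bon}
\begin{equation}\label{Bon}
\Big(\ZE\Big|\sum_{\#I\le D}z_I\eps_I\Big|^p\Big)^{1/p}\le(p-1)^{D/2}\Big(\sum_I|z_I|^2\Big)^{1/2},\quad p\ge2 .
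\end{equation}

The first lemma rests on the familiar approximation of a conjunction by Chebyshev polynomials (cf.\ \cite{NiSz}).

\begin{lemma}\label{L1}
Let $\Pi$ be a set of at most $M$ words indexed by a set $J$, where $\#J\le n$ and $n,M\ge1$. Put $D=\lceil\sqrt n\log4M\rceil$. Any function $G$ on $\Pi$ with $|G|\le1$ can be written as
\[
G(w)=\sum_{I\subset J,\ \#I\le D}G_I(w|_I),\qquad|G_I|\le2^{D+1}M.
\]
\end{lemma}

\begin{proof}
Let $T_D$ be the Chebyshev polynomial of degree $D$, and put
\[
P(t)=\frac{T_D(1+2(1-t)/n)}{T_D(1+2/n)}.
\]
The denominator is at least $\frac12(1+2/\sqrt n)^D\ge\frac12e^{D/\sqrt n}\ge2M$. So $P(0)=1$ and $|P|\le1/(2M)$ on $[1,n]$.

Let $h(\pi,w)$ be the number of places in which $\pi$ and $w$ differ. The matrix $(P(h(\pi,w)))_{\pi,w\in\Pi}$ has units on the diagonal, and in each row the moduli of the other entries add up to at most $1/2$. Therefore $G(w)=\sum_\pi c_\pi P(h(\pi,w))$ on $\Pi$, with $|c_\pi|\le2$. By Newton's formula,
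\[
P(h(\pi,w))=\sum_{j\le D}\Delta^jP(0)\binom{h(\pi,w)}{j}
=\sum_{I\subset J,\ \#I\le D}\Delta^{\#I}P(0)\prod_{u\in I}\ZI_{\{w_u\ne\pi_u\}}.
\]
It remains to note that $|\Delta^jP(0)|\le2^j$ for $j\le n$.
\end{proof}

The next lemma follows Dudley's packing and chaining argument \cite{Dud}.

\begin{lemma}\label{L2}
Let $W$ be of type $(B,\nu)$ and let $D\ge1$. For finitely many sets $I$ with $\#I\le D$, let $z_I$ be a function on $W$ that depends only on $w|_I$ and satisfies $|z_I|\le Z_I$. Then
\[
\Big(\ZE\max_{w\in W}\Big|\sum_Iz_I(w)\eps_I\Big|^3\Big)^{1/3}\le C^DB\Big(\sum_IZ_I^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume $\sum Z_I^2=1$. Let $\rho(w,w')$ be the sum of $Z_I^2$ over those $I$ for which $w|_I\ne w'|_I$. Suppose that $N\ge2$ elements of $W$ have mutual $\rho$-distances at least $\delta$, where $0<\delta\le1$. Choose $n=\lceil2\delta^{-1}\log N\rceil$ sets $I$ independently, with probabilities $Z_I^2$. The probability that two of the $N$ elements agree on all chosen sets is less than $N^2e^{-\delta n}\le1$. Hence
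\[
N\le(BDn)^\nu\le(4BD\delta^{-1}\log N)^\nu .
\]
Since $\log N\le2\nu N^{1/(2\nu)}$, we get $N\le(8\nu BD/\delta)^{2\nu}$.

Let $W_j$ be a maximal $4^{-j}$-separated subset of $W$, and let $p=8\nu$. Then $(\#W_j)^{1/p}\le(8\nu BD)^{1/4}2^{j/2}$. Link each $w\in W_{j+1}$ to some $w'\in W_j$ with $\rho(w,w')<4^{-j}$, and put $X_w=\sum z_I(w)\eps_I$. By \eqref{Bon},
\[
\|X_w\|_p\le p^{D/2},\qquad\|X_w-X_{w'}\|_p\le2^{1-j}p^{D/2}.
\]
For large $j$ each element of $W$ is at distance zero from $W_j$. Therefore
\[
\Big\|\max_{w}|X_w|\Big\|_p\le p^{D/2}\Big((\#W_0)^{1/p}+\sum_{j\ge0}2^{1-j}(\#W_{j+1})^{1/p}\Big)\le C^DB.\qedhere
\]
\end{proof}

Random signs are brought in by means of Riesz products, as in the theory of Sidon sets (cf.\ \cite{Pis}). The point here is that the cost is exponential in the number of digits that receive a sign, and not in $r$.

\begin{lemma}\label{L3}
Let $S$ be a finite subset of $\{\psi\le r\}$, and let $I(s)\subset J(s)$ for $s\in S$. There are numbers $\kappa_s$ with $|\kappa_s|\le2(2b^2r)^{\#I(s)}$ such that, for any vectors $z_s$ of a normed space and any $p\ge1$,
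\begin{equation}\label{2-2}
\int_\ZT\Big\|\sum_{s}z_se(sx)\Big\|^pdx\le\ZE\int_\ZT\Big\|\sum_s\kappa_s\eps_{I(s)}z_se(sx)\Big\|^pdx .
\end{equation}
Moreover, any scalar polynomial $g$ with spectrum in $S$ satisfies
\begin{equation}\label{2-3}
\|g\|_q\le r^C\|g\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le t\le1$ the numbers $1-t\beta_u(s)$ are the Fourier coefficients of a probability measure on $\{0,\pm b^{-u-1}\}$. Take $n$ larger than all elements of the sets $J(s)$, and let $\lambda_\eps$ be the probability measure with
\[
\hat\lambda_\eps(s)=\prod_{u<n}\Big(1-\frac{1+\eps_u}{2r}\beta_u(s)\Big).
\]
Define $\kappa_s$ by
\[
\frac1{\kappa_s}=\ZE\,\eps_{I(s)}\hat\lambda_\eps(s)=\prod_{u\in I(s)}\Big(-\frac{\beta_u(s)}{2r}\Big)\prod_{u<n,\ u\notin I(s)}\Big(1-\frac{\beta_u(s)}{2r}\Big).
\]
The last product is at least $1-\psi(s)/(2r)\ge1/2$, so \eqref{2-1} gives the bound for $\kappa_s$. We have
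\[
\sum_sz_se(s\,\cdot)=\ZE\,\lambda_\eps*\sum_s\kappa_s\eps_{I(s)}z_se(s\,\cdot),
\]
and \eqref{2-2} follows from Jensen's inequality.

Now take $I(s)=J(s)$ and $p=4$. At most $(b+1)^{b^2r}$ elements of $S$ share the same set $J(s)$. So \eqref{2-2} and \eqref{Bon} give $\|g\|_4\le r^{Cr}\|g\|_2$. By H\"older's inequality $\|g\|_q\le\|g\|_2^{1-\vartheta}\|g\|_4^{\vartheta}$ with $\vartheta=2/(2r+1)$, and \eqref{2-3} follows.
\end{proof}

\begin{lemma}\label{L4}
Let $W$ be of type $(B,\nu)$ and let $S$ be a finite subset of $\{\psi\le r\}$. For $s\in S$ let $G_s$ be a function on $W$ that depends only on $w|_{J(s)}$, with $|G_s|\le1$. Then for any numbers $z_s$
\[
\Big\|\max_{w\in W}\Big|\sum_sz_sG_s(w)e(sx)\Big|\Big\|_q\le(Br)^{C\sqrt r\log r}\|z\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{L1} to each $G_s$ with $n=b^2r$ and $M=(Bn)^\nu$. Then $D\le C\sqrt r\log(Br)$. Each $G_s$ becomes a sum of at most $(n+1)^D$ terms, which we number in an arbitrary order. We treat the first terms of all the $G_s$ together, then the second terms, and so on. Thus, at the cost of the factor $(n+1)^D2^{D+1}M$, we may assume that $G_s(w)=G_s(w|_{I(s)})$, where $I(s)\subset J(s)$ and $\#I(s)\le D$.

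Take $\kappa_s$ from Lemma \ref{L3}. For a set $I$ occurring among the $I(s)$, and for each of the at most $M$ restrictions $\pi$ of elements of $W$ to $I$, put
\[
g_{I,\pi}(x)=\sum_{s:\,I(s)=I}\kappa_sz_sG_s(\pi)e(sx).
\]
We apply \eqref{2-2} in the space $\ell^\infty(W)$ with $p=q\le3$. Then for each fixed $x$ we apply Lemma \ref{L2} with $z_I(w)=g_{I,w|_I}(x)$ and $Z_I^2=\sum_\pi|g_{I,\pi}(x)|^2$. Using Minkowski's inequality and \eqref{2-3}, we find that the norm in question is at most
\begin{align*}
C^DB\Big\|\Big(\sum_{I,\pi}|g_{I,\pi}|^2\Big)^{1/2}\Big\|_q
&\le C^DB\,r^C\Big(\sum_{I,\pi}\|g_{I,\pi}\|_2^2\Big)^{1/2}\\
&\le C^DB\,r^CM^{1/2}\cdot2(2n)^D\|z\|_{\ell^2}.
\end{align*}
The product of all the factors is at most $r^{CD}(Br)^C$, which proves the lemma.
\end{proof}

\begin{lemma}\label{L5}
Let $\Omega$ satisfy {\rm (II)} and let $\Omega_0\subset\Omega$ be finite. For a sequence $z$ supported on a finite subset of $\{\psi\le r\}$ put
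\[
\zN(z,x)=\max_{(\theta,k)\in\Omega_0}\Big|\sum_{s:\ b^k|s}z_se(s(x+\theta))\Big|.
\]
Then $\|\zN(z,\cdot)\|_q\le K_r\|z\|_{\ell^2}$, where $K_r=\exp(C\sqrt r\log^2r)$.
\end{lemma}

\begin{proof}
For $L\ge1$ and $\omega=(\theta,k)\in\Omega_0$ let $w^L_u(\omega)$ be a blank symbol if $u<k$, and the block $(d_u(\omega),\ldots,d_{u+L-1}(\omega))$ if $u\ge k$. On a set $J$ the blanks can be placed in at most $\#J+1$ ways. The other symbols are determined by at most $L\#J$ digits, all in places $\ge k$. So by (II) the set of sequences $w^L(\omega)$ is of type $(2L,\nu+1)$.

Put $F_s^L(\omega)=0$ if $b^k$ does not divide $s$, and otherwise put
\[
F_s^L(\omega)=e\Big(\sum_{u\in J(s)}a_u(s)\sum_{j=0}^{L-1}d_{u+j}(\omega)b^{-j-1}\Big).
\]
In the latter case $F^L_s(\omega)\to e(s\theta)$ as $L\to\infty$. Note that $b^k$ divides $s$ exactly when $w^L(\omega)$ has no blank on $J(s)$. Set $F^0_s=0$. Then $F_s^L-F_s^{L-1}$ depends only on $w^L(\omega)|_{J(s)}$, and its modulus is at most $Crb^{-L}$. By Lemma \ref{L4}, with $y=C\sqrt r\log r$,
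\[
\|\zN(z,\cdot)\|_q\le Cr\sum_{L\ge1}b^{-L}(2Lr)^y\,\|z\|_{\ell^2}.
\]
Since $L^y\le(Cy)^yb^{L/2}$, the lemma follows.
\end{proof}

The last lemma gives orthogonality between different scales. Denote $\sigma(x)=(\sin\pi x)^2/(\pi x)^2$, with $\sigma(0)=1$.

\begin{lemma}\label{L6}
For any $\xi\in\ZZ$,
\[
\sum_{s\ne0,\ \psi(s)\le r}\sigma\Big(\frac{\xi-s}{b^{v(s)}}\Big)\le Cr.
\]
\end{lemma}

\begin{proof}
Write $v=v(s)$ and $x=(\xi-s)b^{-v}$. If $|x|\le1/2$, then $\|\xi b^{-v-1}\|\ge1/(2b)$, because $sb^{-v}$ is not divisible by $b$. In this case $\beta_v(\xi)\ge b^{-2}$. For every $x$ we have $\sin^2\pi x=\sin^2(\pi\xi b^{-v})\le b^2\beta_v(\xi)$. Together these bounds give
\[
\sigma(x)\le C\beta_v(\xi)(1+|x|)^{-2}.
\]
Consider the terms with $2^i\le1+|x|<2^{i+1}$. For each $v$ there are at most $2^{i+2}$ of them. If there is at least one, then
\[
\sum_{u\ge v}\beta_u(\xi)\le2\psi(s)+2\sum_{j\ge1}\sin^2(\pi xb^{-j})\le2r+C(i+1).
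\]
So the sum of $\beta_v(\xi)$ over all such $v$ is at most $2r+C(i+1)$. The whole sum is therefore at most $C\sum_{i\ge0}2^{-i}(r+i+1)\le Cr$.
\end{proof}

In the following proof we chain along the jumps of a vector-valued martingale, in the spirit of \cite{Bo2}. Condition (I) enters through shadows of intervals, as in \cite{Sue}.

\begin{proof}[Proof of Theorem \ref{T1}]
It is enough to prove \eqref{weak} for continuous $f\ge0$ and for finite subsets $\Omega_0\subset\Omega$, with a uniform constant. Indeed, for continuous $f$ the supremum may be restricted to a countable subset of $\Omega$. Monotone convergence then gives \eqref{weak} for lower semicontinuous $f\ge0$, and any $|f|$ has a lower semicontinuous majorant of almost the same norm. Since \eqref{lim} holds for continuous functions, it follows from \eqref{weak} in the usual way.

The intervals $[jb^{-k},(j+1)b^{-k})\subset\ZT$ will be called intervals of rank $k$. For such an interval $Q$ put
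\[
\hat f_Q(s)=\frac1{|Q|}\int_Qf(t)e(-st)\,dt,
\]
and let $f_Q$ be the $b^{-k}$-periodic function equal to $f$ on $Q$. By 1), the Fourier series of $\Phi_k(x,f_Q)$ is
\begin{equation}\label{2-4}
\sum_{s:\ b^k|s}c(s)\hat f_Q(s)e(sx).
\end{equation}
If $x+\theta\in Q$ and $Q^+$ is the next interval of rank $k$, then
\begin{equation}\label{2-5}
\Phi_k(x+\theta,f)\le\Phi_k(x+\theta,f_Q)+\Phi_k(x+\theta,f_{Q^+}).
\end{equation}
Only finitely many series \eqref{2-4} occur, and they converge in $L^2$. So we may restrict them to $|s|\le s_0$, provided our bounds do not depend on $s_0$.

For $r\ge2$ put $S_r=\{s:\,r-2\le\psi(s)<r-1\}$ and
\[
M_r(x)=\max\Big|\sum_{s\in S_r,\ |s|\le s_0,\ b^k|s}c(s)\hat f_Q(s)e(s(x+\theta))\Big|.
\]
The maximum is taken over $(\theta,k)\in\Omega_0$ and over intervals $Q$ of rank $k$ with ${\rm dist}(x+\theta,Q)\le|Q|$. Denote
\[
\zE_r(f)=\sum_{s\in S_r}|c(s)|^2\sum_{{\rm rank}\,Q=v(s)}|Q|\,|\hat f_Q(s)|^2,
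\]
where for $s=0$ the inner sum means $\|f\|_2^2$. We claim that
\begin{equation}\label{2-6}
|\{M_r>CrK_r\alpha\}|\le C\alpha^{-2}\zE_r(f),\quad\alpha>0.
\end{equation}

Let $n$ be the largest $k$ occurring in $\Omega_0$. To an interval $Q$ of rank $k\le n$ we attach the vector $H_Q\in\ell^2$ with coordinates $c(s)\hat f_{Q(s)}(s)$, where $s\in S_r$, $|s|\le s_0$, and $Q(s)\supset Q$ is the interval of rank $\min\{k,v(s)\}$. These vectors form a $b$-adic martingale whose squared $L^2$-norm is at most $\zE_r(f)$. We add a formal root above the interval of rank $0$ and attach to it the vector $0$.

Put $\alpha_i=2^{-i}\alpha$ for $i\ge0$. Define a family $\zF_i$ of intervals by induction on the rank. An interval $Q$ belongs to $\zF_i$ if $\|H_Q-H_{P}\|_{\ell^2}>\alpha_i$, where $P$ is the smallest member of $\zF_i$ strictly containing $Q$, or the root if there is none. Martingale increments between successive stopping times are orthogonal, so
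\begin{equation}\label{2-7}
\sum_{P\in\zF_i}|P|\le\alpha_i^{-2}\zE_r(f).
\end{equation}
Let $\pi_i(Q)$ be the smallest member of $\zF_i$ containing $Q$, or the root if there is none. Then $\|H_Q-H_{\pi_i(Q)}\|_{\ell^2}\le\alpha_i$. There are finitely many intervals, so for some $l$ we have $H_Q=H_{\pi_l(Q)}$ for all $Q$.

For an interval $P$ of rank $j$ define its shadow
\[
P^*=\{x:\ {\rm dist}(x+\theta,P)\le|P|\text{ for some }(\theta,k)\in\Omega_0\text{ with }k\ge j\}.
\]
By (I) it is covered by $A$ arcs of length $4|P|$. If $P\in\zF_i$ and $i\ge1$, let $z_{i,P}$ be the vector $H_P-H_{\pi_{i-1}(P)}$ restricted to the multiples of $b^j$. The function $\zN(z_{i,P},\cdot)$ has period $|P|$, so Lemma \ref{L5} gives
\begin{equation}\label{2-8}
\int_{P^*}\zN(z_{i,P},x)^q\,dx\le4A|P|(K_r\alpha_{i-1})^q .
\end{equation}

The shadows of the members of $\zF_0$ have total measure at most $4A\alpha^{-2}\zE_r(f)$. Let $x$ lie outside them, and take $(\theta,k)$ and $Q$ as in the definition of $M_r(x)$. Put $Q_l=\pi_l(Q)$ and $Q_{i-1}=\pi_{i-1}(Q_i)$. Each $Q_i$ is either the root or an interval that contains $Q$ and has $x$ in its shadow. In particular $Q_0$ is the root, and $H_Q=\sum_{i=1}^l(H_{Q_i}-H_{Q_{i-1}})$. If $b^k$ divides $s$, the $s$-th coordinate of $H_Q$ is $c(s)\hat f_Q(s)$, and this coordinate is retained in each $z_{i,Q_i}$. Hence
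\[
M_r(x)\le\sum_{i\ge1}\Big(\sum_{P\in\zF_i}\ZI_{P^*}(x)\,\zN(z_{i,P},x)^q\Big)^{1/q}.
\]
By \eqref{2-7} and \eqref{2-8}, the $L^q$-norm of the right-hand side is at most
\[
CK_r\alpha\,\big(\alpha^{-2}\zE_r(f)\big)^{1/q}\sum_{i\ge1}2^{-i(1-2/q)}.
\]
Since $1-2/q=1/(2r+1)$, the last sum is at most $Cr$. Chebyshev's inequality now gives \eqref{2-6}.

We have $\sum_{r\ge2}r^{-2}<1$. So \eqref{2-5} and \eqref{2-6}, applied at the levels $\lambda/(2r^2)$, yield
\begin{equation}\label{2-9}
|\{\zM_{\Omega_0}f>\lambda\}|\le C\lambda^{-2}\sum_{r\ge2}r^6K_r^2\,\zE_r(f).
\end{equation}
The left-hand side does not change if $f$ is replaced by $f(\cdot+\tau)$. For any interval $Q$ of rank $v$, Parseval's identity gives
\[
\int_\ZT\Big|\frac1{|Q|}\int_Qf(t+\tau)e(-st)\,dt\Big|^2d\tau=\sum_\xi|\hat f(\xi)|^2\sigma\Big(\frac{\xi-s}{b^v}\Big).
\]
From 2) and Lemma \ref{L6} we therefore obtain
\[
\int_\ZT\zE_r(f(\cdot+\tau))\,d\tau\le Cre^{-2\gamma r}\|f\|_2^2 .
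\]
The series $\sum r^7K_r^2e^{-2\gamma r}$ converges, so averaging \eqref{2-9} over $\tau$ proves \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Consider the following entropy condition.
\begin{enumerate}
\item[(E)] For any $\delta>0$ there are $m$ and $N$ such that, whenever $\|f\|_2\le1$, no $N$ of the functions $\Phi_k(\cdot+\theta,f)$, $(\theta,k)\in\Omega^m$, have all mutual $L^2$-distances at least $\delta$.
\end{enumerate}
Suppose (E) fails for some $\delta$. For each $m$ choose $m$ points of $\Omega^m$ that witness the failure, and arrange all the chosen points in a sequence. Along it $k\to\infty$. By Theorem \ref{TC}, for some bounded $f$ the integrals diverge along this sequence on a set of positive measure. Since $f$ is a uniform limit of simple functions, the same is true of some indicator function. So it is enough to deduce from (E) that a tail of $\Omega$ satisfies (I) and (II).

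Take $m,N$ for $\delta=1/2$, with $b^m\ge100$. For $j\ge m$ put $n=[b^j/100]$ and $f(x)=n^{-1/2}\sum_{s=1}^ne(sx)$. If $k\ge j$, then $\|\Phi_k(\cdot,f)-f\|_2\le2\pi/100$. If $\|\theta-\theta'\|\ge1/n$, then $|\sum_{s=1}^ne(s(\theta-\theta'))|\le n/2$, and so $\|f(\cdot+\theta)-f(\cdot+\theta')\|_2\ge1$. Thus any $1/n$-separated set of shifts occurring in $\Omega^j$ has fewer than $N$ points. All these shifts are then covered by $N$ arcs of length $2/n\le400b^{-j}$. This gives (I) for $\Omega^m$.

We turn to (II). If $f(x)=(\#J)^{-1/2}\sum_{u\in J}e(b^ux)$ and $k\le\min J$, then
\[
\Phi_k(x+\theta,f)=(\#J)^{-1/2}\sum_{u\in J}c(b^u)e(b^u\theta)e(b^ux).
\]
So (E) and 3) imply the following statement.
\begin{enumerate}
\item[(E$'$)] For any $\eps>0$ there are $m$ and $N$ with this property. For no finite nonempty $J$ are there $N$ points of $\Omega^m$, with $k\le\min J$, any two of which satisfy $\|b^u(\theta-\theta')\|\ge\eps$ for at least $\#J/8$ indices $u\in J$.
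\end{enumerate}
We shall also use the fact that there are $N$ binary words of length $2^N$, any two of which differ in half of the places. The coordinate functions on $\{0,1\}^N$ are such words.

Take $m,N$ from (E$'$) for $\eps=1/(3b)$, and put $n=2^N$ and $\tau=b^{-3n}$. We claim that for each $u$ there is a point $t_u\in[0,1)$ whose distance in $\ZT$ from the set
\begin{equation}\label{2-10}
X_u=\{b^u\theta:\ (\theta,k)\in\Omega^m,\ k\le u\}
\end{equation}
is at least $\tau$. Suppose not. For each of our $N$ words $w$ put $x_w=\sum_{i=0}^{n-1}w_ib^{-3i-1}$, and choose a point $b^u\theta_w\in X_u$ within $\tau$ of $x_w$. If $w_i\ne w_i'$, then
\[
\|b^{u+3i}(\theta_w-\theta_{w'})\|\ge\frac1b-\frac1{b(b^3-1)}-\frac2{b^3}>\frac1{3b}.
\]
This contradicts (E$'$) for $J=\{u+3i:\,0\le i<n\}$, and the claim is proved.

For $\omega\in\Omega^m$ and $u\ge k$ let $y_u(\omega)$ be the representative of $b^u\theta$ in $[t_u-1+\tau,\,t_u-\tau]$, and put
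\[
d_u(\omega)=by_u(\omega)-y_{u+1}(\omega).
\]
These are integers in $[-b,b]$, and $\sum_{u\ge k}d_ub^{-u-1}=b^{-k}y_k\equiv\theta\pmod{b^{-k}}$. If $d_u(\omega)\ne d_u(\omega')$, then $|y_v(\omega)-y_v(\omega')|\ge1/(b+1)$ for $v=u$ or $v=u+1$. This difference is also at most $1-2\tau$, so
\begin{equation}\label{2-11}
\|b^v(\theta-\theta')\|\ge\tau .
\end{equation}

Now take $m'\ge m$ and $N'$ from (E$'$) for $\eps=\tau$. Fix a digit $a\in[-b,b]$ and a finite nonempty $J$, and consider the family of sets
\[
\{u\in J:\ d_u(\omega)=a\},\qquad\omega\in\Omega^{m'},\ k\le\min J.
\]
Suppose that it shatters a set $J_0\subset J$ with $\#J_0=2^{N'}$, that is, its traces on $J_0$ are all the subsets of $J_0$. Then there are $N'$ such points $\omega$, any two of which have different digits in at least half of the places of $J_0$. For any two of them \eqref{2-11} holds at no fewer than $\#J_0/4$ indices $v$ of the set $J_0\cup(J_0+1)$. This contradicts (E$'$).

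By Sauer's lemma \cite{Sau}, a family of subsets of $J$ that shatters no set of $n'$ elements has at most $(\#J+1)^{n'}$ members. Multiplying these bounds over all digits $a$, we obtain (II) for $\Omega^{m'}$ with $\nu=(2b+1)2^{N'}$. Both (I) and (II) pass to smaller tails, so the theorem is proved.
\end{proof}

\section{Approach regions: the case $L^p$}

For Bernoulli kernels no further condition on the region is needed below $L^2$.

\begin{theorem}\label{T3}
Let $\{\mu_k\}$ be a Bernoulli kernel and let $\Omega$ satisfy {\rm (I)} and {\rm (II)}. Then \eqref{lim} holds for any $f\in L^p(\ZT)$, $p>1$.
\end{theorem}

The proof uses the fact that in Theorem \ref{T1} the number $\gamma$ may be arbitrarily small. So a small proportion of the digits $\eta_j$ is enough to absorb all the shifts.

Denote $\tau_jh(x)=h(x+b^{-j})$, $\nabla_j=\tau_j-1$ and $P_j=\ZE\,\tau_j^{\eta_j}$. For a set $\Lambda$ of positive integers, with complement $\Lambda^c$, put
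\[
\Phi^\Lambda_kh(x)=\ZE\,h\Big(x+\sum_{j>k,\ j\in\Lambda}\eta_jb^{-j}\Big).
\]
If $\Lambda$ is a residue class, these kernels have properties 1) and 2), by \eqref{1-1} and the inequality $\beta_u\le b^2\beta_{u+1}$. In this section the constants may also depend on $p$, on the law of $\eta_j$ and on the modulus of the residue class.

\begin{lemma}\label{L7}
Let $Y_1,\ldots,Y_m$ be independent random variables, and let $h$ be a function of them that lies between two positive constants. If $p>1$ and $m\ge1/(p-1)$, then
\[
(\ZE h)^{p/2}\le\max_i\,\ZE\sqrt{\ZE(h^p\,|\,Y_i)}.
\]
\end{lemma}

\begin{proof}
Assume $\ZE h=1$. Put $h_i=\ZE(h|Y_i)$, $g_i=\ZE(h^p|Y_i)$, $H=\ZE h\log h\ge0$ and $H_i=\ZE h\log h_i$. Jensen's inequality for the measure with density $h$ gives
\begin{gather*}
\sum_iH_i-H=\ZE h\log\frac{h_1\cdots h_m}{h}\le\log\ZE\,h_1\cdots h_m=0,\\
(p-1)H+H_i-\ZE h\log g_i=\ZE h\log\frac{h^{p-1}h_i}{g_i}\le\log\ZE\frac{h^ph_i}{g_i}=0,\\
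\log\ZE\sqrt{g_i}=\log\ZE\frac{h\sqrt{g_i}}{h_i}\ge\frac12\ZE h\log g_i-H_i\ge\frac{(p-1)H-H_i}2 .
\end{gather*}
By the first line $H_i\le H/m$ for some $i$, and for this $i$ the last expression is nonnegative.
\end{proof}

The next lemma is a variant of a martingale argument of Bourgain, as used in \cite{BIK}.

\begin{lemma}\label{L8}
If $\Lambda$ is a residue class, then for any continuous functions $v_j$
\[
\Big\|\sup_k\Big|\sum_{j=1}^k\Phi_j^\Lambda\nabla_jv_j\Big|\Big\|_2^2\le C\sum_j\|v_j\|_2^2 .
\]
\end{lemma}

\begin{proof}
If $j\notin\Lambda$ and $i$ is the next element of $\Lambda$, then
\[
\Phi_j^\Lambda\nabla_j=\Phi_i^\Lambda\nabla_iP_i\big(1+\tau_i+\cdots+\tau_i^{b^{i-j}-1}\big).
\]
Treating each residue class of $j$ separately, we may therefore assume that $v_j=0$ for $j\notin\Lambda$.

Let $\chi(a+1)=1/p_{a+1}$, $\chi(a)=-1/p_a$, and $\chi=0$ at the other digits. Put $Y_j=\sum_{i<j,\,i\in\Lambda}\eta_ib^{-i}$ and $Y=\lim Y_j$. For each $x$ the sums
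\[
N_k(x)=\sum_{j=1}^k\chi(\eta_j)\,v_j(x-ab^{-j}-Y_j)
\]
form a martingale, and $\ZE N_k(x+Y)=\sum_{j=1}^k\Phi_j^\Lambda\nabla_jv_j(x)$. By Jensen's inequality and translation invariance, the left-hand side in the lemma is at most $\int_\ZT\ZE\sup_k|N_k(x)|^2dx$. Doob's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We show that for any $p>1$
\begin{equation}\label{3-1}
|\{\zM_\Omega f>\lambda\}|\le C\lambda^{-p}\|f\|_{p^2}^p .
\end{equation}
Since $p^2$ is an arbitrary number greater than $1$, this implies the theorem. As before, we may assume that $f$ is continuous and strictly positive, with $\|f\|_{p^2}=1$.

Fix an integer $m\ge\max\{2,1/(p-1)\}$. For a residue class $\Lambda$ modulo $m$ put $u_k=(\Phi_k^{\Lambda^c}f^p)^{1/2}$. Split $\Lambda$ into two classes $\Lambda'$ and $\Lambda''$ modulo $2m$, and denote
\[
R_k=\Phi_k^{\Lambda''},\qquad U_\Lambda=\sup_kR_ku_k .
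\]
By Lemma \ref{L7},
\[
\Phi_k(x,f)^{p/2}\le\max_\Lambda\Phi_k^\Lambda u_k(x)\le\max_\Lambda\Phi_k^{\Lambda'}U_\Lambda(x).
\]
Theorem \ref{T1} applies to the operators $\Phi_k^{\Lambda'}$. So \eqref{3-1} will follow once we prove that $\|U_\Lambda\|_2\le C$.

We first check that
\begin{equation}\label{3-2}
\|u_0\|_2^2+\sum_{j\ge1}\big(\|\nabla_ju_j\|_2^2+\|u_j-u_{j-1}\|_2^2\big)\le C.
\end{equation}
The first term is $\int f^p\le1$. Put $\phi(t)=t\log t$, so that $(\sqrt t-1)^2\le\phi(t)-t+1$. For $j\notin\Lambda$ we have $u_{j-1}^2=P_ju_j^2$, and therefore
\[
\ZE\|\tau_j^{\eta_j}u_j-u_{j-1}\|_2^2\le\int_\ZT\phi(u_j^2)-\int_\ZT\phi(u_{j-1}^2).
\]
For $j\in\Lambda$ we have $u_{j-1}=u_j$. Since $-1\le\int\phi(u_j^2)\le\int\phi(f^p)\le C$, the sum of the left-hand sides over $j\notin\Lambda$ is bounded. Taking $\eta_j=a$ and $\eta_j=a+1$, we get the required bound for the terms $\|\nabla_ju_j\|_2$ with $j\notin\Lambda$. For these $j$ we also have
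\[
\|u_j-u_{j-1}\|_2\le\|\tau_j^au_j-u_{j-1}\|_2+b\|\nabla_ju_j\|_2 .
\]
If $j\in\Lambda$, then $j+1\notin\Lambda$ and
\[
\|\nabla_ju_j\|_2\le b\|\nabla_{j+1}u_{j+1}\|_2+2\|u_{j+1}-u_j\|_2 .
\]
This proves \eqref{3-2}.

For $j\in\Lambda'$ we have $R_{j-1}u_{j-1}=R_ju_j$. For $j\notin\Lambda'$ we have $R_{j-1}u_{j-1}\ge P_jR_ju_j$. This is an equality if $j\in\Lambda''$, and it follows from concavity of the square root if $j\notin\Lambda$. Hence
\[
R_ku_k\le R_0u_0+\sum_{j\le k,\ j\notin\Lambda'}R_j(1-P_j)u_j .
\]
Write $1-P_j=-(\ZE\eta_1)\nabla_j+\nabla_j^2\,g(\tau_j)$, where $g$ is a fixed polynomial. The contribution of the second term is controlled by Lemma \ref{L8} and \eqref{3-2}. It remains to estimate
\[
Z=\sup_k\Big|\sum_{j\le k,\ j\notin\Lambda'}z_j\Big|,\qquad z_j=R_j\nabla_ju_j .
\]

We have $\nabla_{j-1}=\nabla_j(1+\tau_j+\cdots+\tau_j^{b-1})$, and $R_{j-1}$ equals $R_j$ or $R_jP_j$. So $z_{j-1}=R_j\nabla_j\,g_j(\tau_j)u_{j-1}$, where $g_j$ is one of two fixed polynomials and $g_j(1)=b$. In other words,
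\[
z_{j-1}=bz_j+R_j\nabla_jv_j,\qquad v_j=g_j(\tau_j)u_{j-1}-bu_j .
\]
By \eqref{3-2}, $\sum\|v_j\|_2^2\le C$. Since $\nabla_0=0$ on $\ZT$, we have $z_0=0$, and so $z_j=-\sum_{i=1}^jb^{i-j-1}R_i\nabla_iv_i$. Consequently
\[
Z\le\sum_{l\ge0}b^{-l-1}\sup_k\Big|\sum_{1\le i\le k,\ i+l\notin\Lambda'}R_i\nabla_iv_i\Big| .
\]
Lemma \ref{L8} gives $\|Z\|_2\le C$, and the theorem is proved.
\end{proof}

\section{Final remarks}

For the kernels considered here, admissibility is not a matter of the size of the shifts. If $\Omega^m$ satisfies (II), then for each $l$ the set $X_u$ in \eqref{2-10} is covered by $(2l)^\nu$ arcs of length $4b^{-l}$. So it misses an arc whose length does not depend on $u$. In particular no region $\{|\theta|\le\lambda_k\}$ with $\lambda_k>0$ is admissible, as the condition of \cite{KS} suggests.

For the Cantor kernel the tangential sequence $\theta=3^{-2^{n-1}}$, $k=2^n$, is admissible. So is the nontangential sequence $\theta_k=3^{-k-1}$. The smaller shifts $\theta_k=4^{-k}$ are not. Indeed, modulo $4^n$ the number $3^u$ takes every value congruent to $1$ modulo $8$, for arbitrarily large $u$. Choosing a value whose higher digits in base $4$ contain all words of a given length, we can make the points $3^u4^{-k}$, $m\le k\le n$, as dense as we please.

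The question of Aversa and Preiss for the middle-third Cantor measure (see \cite{La}) concerns all contractions $t\to0$, and not only $t=3^{-k}$. We do not settle it. Corollary \ref{C2} below gives a negative answer for the centers of full pattern complexity. For the other centers, including the rational ones, it covers only the triadic contractions.

We end with two consequences. The first is a converse of Theorem \ref{TC} for our kernels. It follows from Theorems \ref{T1} and \ref{T3} and the proof of Theorem \ref{T2}.

\begin{corollary}\label{C1}
For a $b$-adic AI and an approach region $\Omega$ the following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{lim} holds for all indicator functions of Borel sets;
\item[(b)] \eqref{lim} holds for all $f\in L^2(\ZT)$;
\item[(c)] the entropy condition {\rm (E)} holds;
\item[(d)] some tail of $\Omega$ satisfies {\rm (I)} and {\rm (II)}.
\end{enumerate}
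If the AI is a Bernoulli kernel, $L^2$ in {\rm (b)} may be replaced by $L^p$ for any $p>1$.
\end{corollary}

The maximal pattern complexity of a binary sequence $\zeta=(\zeta_j)_{j\ge1}$, introduced by Kamae and Zamboni \cite{KZ}, is
\[
p^*_\zeta(n)=\max_{J\subset\ZZ_+,\ \#J=n}\#\{(\zeta_{i+j})_{j\in J}:\ i\ge1\}.
\]
It equals $2n$ for Sturmian sequences, such as the Fibonacci word, and $2^n$ for the Thue--Morse sequence \cite{KZ}.

\begin{corollary}\label{C2}
Let $\mu$ be the Cantor measure on the middle-third set, and let $y_0=\sum_{j\ge1}2\zeta_j3^{-j}$ be a point of this set. If $p^*_\zeta(n)<2^n$ for some $n$, then
\[
\lim_{k\to\infty}\int f\big(x+3^{-k}(y-y_0)\big)\,d\mu(y)=f(x)\quad\text{almost everywhere}
\]
for all $f\in L^p_{\rm loc}(\ZR)$, $p>1$. Otherwise this relation fails for some indicator function. The relation also holds in $L^p_{\rm loc}(\ZR)$, $p>1$, for every rational $y_0\in\ZR$.
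\end{corollary}

\begin{proof}
The question is local, so after scaling by $1/2$ we may work on $\ZT$. We then have the Bernoulli kernel with $b=3$ and digits $0,1$, and the shifts $\theta_k=-3^{-k}y_0/2$. Condition (I) is clear. We may take $d_u=-\zeta_{u-k+1}$, and if $p^*_\zeta(n)<2^n$ for some $n$, Sauer's lemma gives (II). For rational $y_0$ condition (II) holds because the digits of $-y_0/2$ are eventually periodic. In both cases Theorem \ref{T3} applies.

Now let $p^*_\zeta(n)=2^n$ for all $n$, and let $m,N$ be given. There are a set $J_0$ with $\#J_0=2^N$ and indices $i_1,\ldots,i_N$ such that any two of the words $(\zeta_{i_t+j})_{j\in J_0}$ differ in half of the places. For large $l$ put $J=J_0+l$ and $k_t=l+1-i_t$, so that $m\le k_t\le\min J$. Modulo $1$, the point $-3^u\theta_k$ lies in $[0,1/6]$ if $\zeta_{u-k+1}=0$, and in $[1/3,1/2]$ if $\zeta_{u-k+1}=1$. So the points $(\theta_{k_t},k_t)$ violate (E$'$) with $\eps=1/6$. Hence (E) fails, and Corollary \ref{C1} completes the proof.
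\end{proof}

\begin{thebibliography}{99}

\bibitem{BJR} A. Bellow, R. Jones and J. Rosenblatt, \emph{Convergence for moving averages}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 43--62.

\bibitem{Bon} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem{Bo1} J. Bourgain, \emph{Almost sure convergence and bounded entropy}, Israel J. Math. \textbf{63} (1988), 79--97.

\bibitem{Bo2} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES \textbf{69} (1989), 5--45.

\bibitem{BIK} F. Brokering Pinilla, A. Iosevich and B. Krause, \emph{Pointwise convergence of ergodic averages along integer Cantor sets}, arXiv:2607.16064.

\bibitem{Dud} R. M. Dudley, \emph{Central limit theorems for empirical measures}, Ann. Probab. \textbf{6} (1978), 899--929.

\bibitem{Fat} P. Fatou, \emph{S\'eries trigonom\'etriques et s\'eries de Taylor}, Acta Math. \textbf{30} (1906), 335--400.

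\bibitem{KZ} T. Kamae and L. Zamboni, \emph{Sequence entropy and the maximal pattern complexity of infinite words}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 1191--1199.

\bibitem{KS} G. A. Karagulyan and M. H. Safaryan, \emph{On generalizations of Fatou's theorem for the integrals with general kernels}, J. Geom. Anal. \textbf{25} (2015), 1459--1475.

\bibitem{La} I. {\L}aba, \emph{Maximal operators and decoupling for $\Lambda(p)$ Cantor measures}, Ann. Fenn. Math. \textbf{46} (2021), 163--186.

\bibitem{LP} I. {\L}aba and M. Pramanik, \emph{Maximal operators and differentiation theorems for sparse sets}, Duke Math. J. \textbf{158} (2011), 347--411.

\bibitem{Lit} J. E. Littlewood, \emph{On a theorem of Fatou}, J. London Math. Soc. \textbf{2} (1927), 172--176.

\bibitem{NS} A. Nagel and E. M. Stein, \emph{On certain maximal functions and approach regions}, Adv. Math. \textbf{54} (1984), 83--106.

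\bibitem{NiSz} N. Nisan and M. Szegedy, \emph{On the degree of Boolean functions as real polynomials}, Comput. Complexity \textbf{4} (1994), 301--313.

\bibitem{Pis} G. Pisier, \emph{Les in\'egalit\'es de Khintchine--Kahane, d'apr\`es C. Borell}, S\'eminaire sur la G\'eom\'etrie des Espaces de Banach (1977--1978), Exp. 7, \'Ecole Polytechnique, Palaiseau.

\bibitem{Sau} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{SS} P. Shmerkin and V. Suomala, \emph{New bounds on Cantor maximal operators}, arXiv:2106.14818.

\bibitem{Sue} J. Sueiro, \emph{On maximal functions and Poisson--Szeg\H{o} integrals}, Trans. Amer. Math. Soc. \textbf{298} (1986), 653--669.

\bibitem{Wor} J. T. Workman, \emph{Bourgain's entropy estimates revisited}, arXiv:math/0611621.

\end{thebibliography}

\end{document}
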